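# Koornwinder operators at infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give explicit, normally ordered formulas for the whole commuting hierarchy diagonalized by Rains' seven-parameter lifted Koornwinder functions. The hierarchy is described in three ways: by Hall–Littlewood functions, by vertex operators, and by the resolvent of a Lax operator. Cuenca's formula for the interpolation Macdonald operators is a term-by-term limit of the first description. The other two answer two questions raised in his paper.

## 1. Introduction

**Known results.** Nazarov and Sklyanin [NS1] expressed the Macdonald operators in infinitely many variables through Hall–Littlewood functions. Cuenca [C] extended this to the interpolation Macdonald functions. With his parameters $q,t$ inverted, his main theorem says that the $k$-th operator is

$$B^k=\sum_{\ell(\lambda)=k}q^{-|\lambda|}F^{\rm HL}_\lambda\,Q_\lambda^*, \tag{1}$$

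where $F^{\rm HL}_\lambda$ is an inhomogeneous Hall–Littlewood function. He found a vertex operator formula for $k=1$. He asked for such formulas for all $k$, and for a hierarchy given by a Lax matrix.

For homogeneous Macdonald functions, vertex operator formulas are in [FHHSY], and Lax operators are studied in [NS2, NS3, Mi]. Petrov [P] generalized the refined Cauchy identity behind (1) to spin Hall–Littlewood functions.

In type $BC$ with finitely many variables, van Diejen [vD1] found the commuting operators and Chalykh [Ch] found a Lax matrix. Rains [R] lifted the Koornwinder polynomials to symmetric functions. Sergeev and Veselov [SV1, SV2] constructed $BC$ operators at infinity in the differential (Calogero–Moser) case. Olshanski [O] studied one operator at infinity for the big $q$-Jacobi functions, defined by its eigenvalues.

**New results.**

- Theorem 1 extends (1) from two parameters to the seven parameters of the lifted Koornwinder functions, for every $k$.
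- Theorem 2 gives a Lax operator at infinity for this hierarchy and computes a matrix element of its resolvent exactly.
- Theorem 3 recovers (1) as a limit and answers both of Cuenca's questions.

I know of no earlier formula for the Koornwinder hierarchy on symmetric functions. I recall that Fukuda, Ohkubo and Shiraishi announced a Fock-space form of the first Koornwinder operator. I have not been able to consult it, and I claim no priority for the case $k=1$ of Theorem 1.

The finite-variable results used in the proofs are stated where they are needed.

## 2. Statement of results

### Notation

Let $\Lambda=\mathbb F[p_1,p_2,\dots]$, where $\mathbb F=\mathbb Q(q,t,T,t_0,t_1,t_2,t_3)$. Square roots of parameters are adjoined when convenient. Put $(u;t)_k=\prod_{i=0}^{k-1}(1-ut^i)$ and

$$v(z)=\frac{1-tz}{1-z},\quad a(z)=(1-t_0z)(1-t_1z),\quad b(z)=(1-t_2z)(1-t_3z),\quad \omega(z)=a(z)b(z),$$

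$$\beta=\frac{t_2t_3}{q},\qquad \chi=-\frac{t_0t_1T^2}{t^2},\qquad \kappa=-\beta\chi,\qquad H(z)=\exp\sum_{m\ge1}\frac{1-t^m}{m}p_mz^m .$$

We write $f^*$ for the adjoint of multiplication by $f$ in the Macdonald inner product. Thus $p_m^*=m\frac{1-q^m}{1-t^m}\partial_m$, where $\partial_m=\partial/\partial p_m$.

The Hall–Littlewood functions with parameter $t$ are $P_\lambda$ and $Q_\lambda$. Let $\mathrm{Sig}_k$ be the set of integer sequences $\lambda_1\ge\dots\ge\lambda_k$, and put $|\lambda|=\sum\lambda_i$ and $\|\lambda\|=\sum|\lambda_i|$. The rule $P_{\lambda+(1^k)}=w_1\cdots w_kP_\lambda$ defines $P_\lambda(w_1,\dots,w_k)$ for all $\lambda\in\mathrm{Sig}_k$.

Let $X_n=\{x_1^{\pm1},\dots,x_n^{\pm1}\}$, and let $\pi_n$ be the specialization

$$T\mapsto t^n,\qquad p_m\mapsto\sum_{\xi\in X_n}\xi^m .$$

For any $f\in\Lambda$, the image $\pi_nf$ is defined for large $n$. If it vanishes for all large $n$, then $f=0$, because $\pi_np_1,\dots,\pi_np_n$ are algebraically independent.

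Rains' lifted Koornwinder functions $\widetilde K_\mu$ form a basis of $\Lambda$. For $n\ge\ell(\mu)$, the image $\pi_n\widetilde K_\mu$ is the monic Koornwinder polynomial $K_\mu(x_1,\dots,x_n;q,t;t_0,\dots,t_3)$ [R, §7].

### The creation part

The symbol $\mathsf H(z)$ means $H(z)$ in an expansion at $z=0$, and $T^2/H(1/(tz))$ in an expansion at $z=\infty$. Write

$$\oint_z=\mathrm{CT}_{z=0}-\mathrm{CT}_{z=\infty},$$

where CT is the constant term of the indicated Laurent expansion. For a symmetric Laurent polynomial $g(z_1,\dots,z_k)$ with coefficients in $\Lambda$, define

$$\langle g\rangle_k=\frac1{(t;t)_k}\oint_{z_1}\!\cdots\oint_{z_k} g\,\prod_{j=1}^k\frac{1}{1-tz_j^2}\left(\frac{\mathsf H(z_j)}{\prod_{i<j}v(z_jz_i)\,v(z_j/z_i)}-Tt^{1-j}\right). \tag{2}$$

The variable $z_k$ is treated first. Each step produces a Laurent polynomial in the remaining variables, so $\langle g\rangle_k\in\Lambda$. This is a $BC$ analogue of Jing's construction of Hall–Littlewood functions [J]. Set

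$$F_\lambda=\big\langle\omega(z_1)\cdots\omega(z_k)\,P_\lambda(z_1^{-1},\dots,z_k^{-1})\big\rangle_k,\qquad\lambda\in\mathrm{Sig}_k .$$

### The annihilation part

Let $\Phi(z)=H(1/(qz))/H(z)$. Its adjoint is the translation

$$\Phi(z)^*=\exp\sum_{m\ge1}\big((q^m-1)z^m+(q^{-m}-1)z^{-m}\big)\partial_m . \tag{3}$$

Define $\Gamma_k(z)=\sum_{I\subseteq\{1,\dots,k\}}\gamma_I(z)\prod_{i\in I}\Phi(z_i)$, where

$$\gamma_I(z)=\frac{(-1)^{k-|I|}}{\prod_{i=1}^k(1-qz_i^2)}\prod_{\substack{i<j\\ i,j\in I}}v(qz_iz_j)\prod_{\substack{i<j\\ i,j\notin I}}v\Big(\frac1{qz_iz_j}\Big)\prod_{i\in I,\ j\notin I}v(z_i/z_j).$$

By Lemma 2 below, each $\Lambda$-homogeneous component of $\Gamma_k$ is a symmetric Laurent polynomial in $z$. So we may define formal series $G_\lambda$ in the $p_m$ by

$$\Gamma_k(z)=\sum_{\lambda\in\mathrm{Sig}_k}P_\lambda(w_1,\dots,w_k)\,G_\lambda,\qquad w_i=\frac1{qz_i}. \tag{4}$$

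Lemma 2 also gives raising-operator formulas for $G_\lambda$.

### The main theorem

**Theorem 1.** For $k\ge1$ let

$$A^k=\big\langle\omega(z_1)\cdots\omega(z_k)\,\Gamma_k(z)^*\big\rangle_k=\sum_{\lambda\in\mathrm{Sig}_k}q^{-|\lambda|}F_\lambda\,G_\lambda^*, \tag{5}$$

where the starred operators act first. On any element of $\Lambda$, only finitely many terms are nonzero. Define the power series

$$A(u)=1+\sum_{k\ge1}\frac{(-u)^k\,t^{\binom k2}}{(u;t)_k\,(\kappa u;t^{-1})_k}A^k .$$

Then $A(u)\widetilde K_\mu=\mathcal E_\mu(u)\widetilde K_\mu$ for every partition $\mu$, where

$$\mathcal E_\mu(u)=\prod_{i\ge1}\frac{(1-ut^{i-1}q^{-\mu_i})(1-\kappa ut^{1-i}q^{\mu_i})}{(1-ut^{i-1})(1-\kappa ut^{1-i})}.$$

In particular, the $A^k$ commute and have simple joint spectrum.

The parameters separate in (5). The function $F_\lambda$ does not involve $q$ and is polynomial in $T,t_0,\dots,t_3$. The series $G_\lambda$ involves only $q$ and $t$.

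For example,

$$A^1=\frac1{1-t}\oint_z\frac{\omega(z)\,(\mathsf H(z)-T)\,(\Phi(z)^*-1)}{(1-tz^2)(1-qz^2)} .$$

With $e_j=e_j(t_0,\dots,t_3)$ this gives

$$A^1p_1=\frac{1-q}{q}\Big((1-q\kappa)p_1-\frac{1-T}{1-t}\big(e_1-e_3T/t\big)\Big).$$

At $T=t$, the right side is a multiple of the Askey–Wilson polynomial of degree one.

### The Lax operator

Let $V=\Lambda[z^{\pm1}]$. Let $\sigma$ be the algebra involution of $V$ given by $z\mapsto1/(qz)$ and $p_m\mapsto\Phi(z)^*p_m$. For $\phi=\phi(z)\in V$ put

$$\mathsf N\phi=-\beta\phi+\frac{b(z)}{1-qz^2}(\sigma\phi-\phi),$$

$$\mathsf M\phi=\chi\phi+\frac Tt\,\frac{a(1/(tz))}{1-1/(tz^2)}\big(\phi(1/(tz))-\phi(z)\big)+\oint_y\frac{\mathsf H(y)-T}{1-ty^2}\,\frac{a(y)\,zy}{1-tzy}\big(\phi(y)-\phi(z)\big).$$

The divided differences are Laurent polynomials, so both operators preserve $V$. The Lax operator is $L=\mathsf M\mathsf N$.

**Theorem 2.** For $f\in\Lambda$ let $J(u)f=(1-t)\,u\,\big\langle a(z)\,\mathsf N(1-uL)^{-1}f\big\rangle_1$. Then, as power series in $u$,

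$$J(u)=J_0(u)+C(u)\Big(1-\frac{A(u/t)}{A(u)}\Big),$$

where

$$J_0(u)=-\frac{\beta u(1-T)(1-t_0t_1T/t)}{1-\kappa u},\qquad C(u)=\frac{(t-u)(1-\beta Tu/t)(1-\kappa u/T)}{(1-\kappa u)(1-\kappa u^2/t)} .$$

Taking the logarithm of $A(u/t)/A(u)$ shows that the coefficients of $J(u)$ generate the same commutative algebra as the $A^k$.

### The interpolation case

Now work over $\mathbb Q(q,t)$, and define

$$\pi_n^\circ p_m=x_1^m+\dots+x_n^m+\frac{t^{-mn}}{1-t^{-m}} .$$

Let $\mathcal I_\mu$ be the interpolation Macdonald function denoted $I_\mu(\cdot\,;1/q,1/t)$ in [C]. For $n\ge\ell(\mu)$, the top-degree part of $\pi_n^\circ\mathcal I_\mu$ is the Macdonald polynomial. Moreover $\pi_n^\circ\mathcal I_\mu$ vanishes at the nodes $(q^{\nu_i}t^{1-i})_{i\le n}$ for all partitions $\nu\ne\mu$ with $|\nu|\le|\mu|$.

Cuenca's operators, with $q,t,u$ inverted, are defined by

$$B(u)=1+\sum_{k\ge1}\frac{(-u)^kt^{\binom k2}}{(u;t)_k}B^k,\qquad B(u)\,\mathcal I_\mu=\prod_{i\ge1}\frac{1-ut^{i-1}q^{-\mu_i}}{1-ut^{i-1}}\;\mathcal I_\mu .$$

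For a symmetric polynomial $g$ divisible by $w_1\cdots w_k$, put

$$\langle g\rangle_k^\circ=\frac1{(t;t)_k}\mathrm{CT}_{w_1=\infty}\cdots\mathrm{CT}_{w_k=\infty}\;g\prod_{j=1}^k\left(\frac{H(1/w_j)}{\prod_{i<j}v(w_i/w_j)}+\frac{t^{2-j}}{w_j}\right).$$

**Theorem 3.**

(a) Formula (5) degenerates term by term to Cuenca's formula (1).

(b) For every $k$,

$$B^k=\Big\langle\sum_{I\subseteq\{1,\dots,k\}}(-1)^{k-|I|}t^{\binom{k-|I|}2}\prod_{i\in I,\,j\notin I}v(w_j/w_i)\prod_{i\in I}\exp\Big(\sum_{m\ge1}(q^{-m}-1)w_i^m\partial_m\Big)\Big\rangle_k^\circ .$$

(c) Let $\sigma^\circ$ be the automorphism of $\Lambda[w]$ given by $w\mapsto w/q$ and $p_m\mapsto p_m+(q^{-m}-1)w^m$. Define an operator on $w\Lambda[w]$ by

$$L^\circ\phi=\frac{\phi(w)}w+\sigma^\circ\Big(\mathrm{CT}_{y=\infty}\frac{w\,H(1/y)\,\phi(y)}{y-tw}-\phi'(0)\Big).$$

Then for every $f\in\Lambda$,

$$\frac{B(u/t)}{B(u)}f=f-\frac{(1-t)u}{t-u}\big\langle(1-uL^\circ)^{-1}(\sigma^\circ-1)f\big\rangle_1^\circ .$$

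## 3. Two lemmas

Call $Z\subseteq X_n$ *admissible* if it contains no pair $\xi,\xi^{-1}$, and write $Z^\pm=Z\cup Z^{-1}$. If $Z\subseteq U\subseteq X_n$ and $U$ is closed under inversion, put

$$c_U(Z)=\prod_{z\in Z}\frac1{1-z^2}\prod_{\{z,z'\}\subseteq Z}v(zz')\prod_{z\in Z}\ \prod_{\xi\in U\setminus Z^\pm}v(z\xi).$$

Products over $\{z,z'\}$ run over two-element subsets. We abbreviate $c=c_{X_n}$ and $c_U(y)=c_U(\{y\})$.

**Lemma 1.** Let $n\ge k$, and specialize the coefficients of $g$ by $\pi_n$. Then

$$\pi_n\langle g\rangle_k=\sum_{Z\text{ admissible},\ |Z|=k}c(Z)\,g(Z).$$

*Proof.* Let $U$ be closed under inversion, with $|U|=2m$, and put $H_U(z)=\prod_{\xi\in U}v(z\xi)$. The identity $v(z)\,v(1/(tz))=t$ has two consequences.

- We have $H_U(z)=t^{2m}/H_U(1/(tz))$. Hence $\pi_n\mathsf H$ consists of the two expansions of the rational function $H_{X_n}$.
- If $tz^2=1$, then $v(z\xi)v(z/\xi)=t$, so $H_U(z)=t^m$.

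Therefore the only poles of $(H_U(z)-t^m)/(1-tz^2)$ away from $0$ and $\infty$ are the points of $U$. At $y\in U$, the form $v(z/y)\,dz/z$ has residue $-(1-t)$, and $v(y^2)/(1-ty^2)=1/(1-y^2)$. For a Laurent polynomial $\psi$, the residue theorem gives

$$\oint_z\frac{H_U(z)-t^m}{1-tz^2}\,\psi(z)=(1-t)\sum_{y\in U}c_U(y)\,\psi(y). \tag{6}$$

Apply (6) to (2), starting with the outermost variable. Substituting values for outer variables commutes with the inner constant terms, since the inner expansions have Laurent polynomial coefficients. Once $z_1,\dots,z_{j-1}$ have been assigned values, the $j$-th factor of (2) is the one in (6) for $U=X_n\setminus\{z_1,\dots,z_{j-1}\}^\pm$. We obtain

$$\frac{(1-t)^k}{(t;t)_k}\sum_{(z_1,\dots,z_k)}c(Z)\,g(Z)\prod_{i<j}v(z_i/z_j),$$

summed over all orderings of admissible sets $Z$. For fixed $Z$, the last product sums to $(t;t)_k/(1-t)^k$ by [M, III (1.4)]. ∎

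*Remark.* Let $\lambda$ be a partition of length $k$ with $m_1$ parts equal to $1$. Comparing Lemma 1 with Venkateswaran's symmetrization formula [V] shows that $\pi_nF_\lambda$ is the Koornwinder polynomial at $q=0$, multiplied by $\prod_{i=1}^{m_1}(1-t_0t_1t_2t_3t^{2n-2k+i-1})$. We do not use this fact.

**Lemma 2.**

(a) Each $\Lambda$-homogeneous component of $\Gamma_k$ is a symmetric Laurent polynomial.

(b) The degree $d$ component of $G_\lambda$ vanishes unless

$$d\ \ge\ k+\sum_i|\lambda_i-1|\ =\ \|\lambda\|+2\,\#\{i:\lambda_i\le0\}.$$

(c) Expand rational functions in the region $|w_1|\gg\dots\gg|w_k|\gg1$. Then

$$G_\lambda=[w^\lambda]\ \Gamma_k\prod_{i<j}v(w_j/w_i)^{-1}.$$

If $\lambda_k\ge1$, this simplifies to

$$G_\lambda=[w^\lambda]\prod_{i}\frac{H(w_i)}{(1-1/(qw_i^2))\,H(1/(qw_i))}\prod_{i<j}\frac{v(1/(qw_iw_j))}{v(w_j/w_i)}=Q_\lambda+\text{terms of higher degree}.$$

*Proof.* (a) Put $\zeta_i=q^{1/2}z_i$. Encode $I$ by signs $\epsilon_i$, with $\epsilon_i=1$ exactly when $i\in I$. Then

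$$q^{k/2}\,\Gamma_k\prod_iz_iH(z_i)=\sum_{\epsilon\in\{\pm1\}^k}\prod_i\frac{\zeta_i^{\epsilon_i}\,H(q^{-1/2}\zeta_i^{-\epsilon_i})}{1-\zeta_i^{2\epsilon_i}}\prod_{i<j}v(\zeta_i^{\epsilon_i}\zeta_j^{\epsilon_j}). \tag{7}$$

The rational coefficients here are those of Rains' lowering operator [R, §3].

Take the component of (7) of $\Lambda$-degree $d$. It is invariant under permutations and inversions of the $\zeta_i$. Multiplying it by the Weyl denominator of type $C_k$ gives an anti-invariant Laurent polynomial, and such a polynomial is divisible by that denominator. So the component is a Laurent polynomial. Dividing by $\prod z_iH(z_i)$ proves (a).

(b) Under $\zeta\mapsto s\zeta$ with $s\to\infty$, the degree $d$ component of (7) is $O(s^{d-k})$. By invariance under inversions, all its monomials $\zeta^\nu$ satisfy $\|\nu\|\le d-k$.

The degree $d'$ part of $\prod H(z_i)^{-1}$ is a polynomial of degree $d'$ in $z$. Hence the same bound holds for the degree $d$ component of $z_1\cdots z_k\Gamma_k$.

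The $P_\nu$ are unitriangular in the monomial basis, and $\|\cdot\|$ is monotone in the dominance order. So this component is a combination of the $P_\nu(w)$ with $\|\nu\|\le d-k$. Now take $\nu=\lambda-(1^k)$.

(c) By [M, III (2.15) and (4.4)],

$$Q_\lambda=[w^\lambda]\prod_iH(w_i)\prod_{i<j}v(w_j/w_i)^{-1},\qquad \prod_iH(w_i)=\sum_\nu P_\nu(w)Q_\nu .$$

Hence $[w^\lambda]\,P_\nu\prod_{i<j}v(w_j/w_i)^{-1}=\delta_{\lambda\nu}$ for partitions. Multiplying by powers of $w_1\cdots w_k$ extends this to $\mathrm{Sig}_k$, which gives the first formula.

Suppose $I\ne\{1,\dots,k\}$, and let $j$ be the least index outside $I$. In $\gamma_I\prod_{i<l}v(w_l/w_i)^{-1}$, the factors $v(w_j/w_i)$ with $i<j$ cancel. Every remaining factor expands in nonpositive powers of $w_j$. So this $I$ contributes nothing when $\lambda_j\ge1$, and only $I=\{1,\dots,k\}$ is left.

Finally, grade by $\Lambda$-degree minus total degree in $w$. The factors $H(w_i)$ and $v(w_j/w_i)$ have grade zero. Every other factor is $1$ plus terms of positive grade. Thus the lowest component of $G_\lambda$ is $Q_\lambda$. ∎

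## 4. Proof of Theorem 1

The two expressions in (5) agree by (4). Local finiteness follows from Lemma 2(b).

We recall van Diejen's theorem [vD1] in the form given in [vD2, §3], written multiplicatively. Put

$$\alpha=(t_0t_1t_2t_3/q)^{1/2},\qquad\rho_i=\alpha t^{n-i},\qquad\eta_i=\rho_iq^{\mu_i},\qquad\bar y=y+y^{-1}.$$

For $y\in X_n$, let $\tau_y$ be the shift $y\mapsto qy$, $y^{-1}\mapsto(qy)^{-1}$. For $1\le k\le n$ let

$$D_k=\sum_{I,I'}(-1)^{|I'|}\,c(I)\,c_{X_n\setminus I^\pm}(I')\prod_{z\in I\cup I'}\frac{\omega(z)}{1-qz^2}\prod_{\{z,z'\}\subseteq I}v(qzz')\prod_{\{z,z'\}\subseteq I'}v\Big(\frac1{qzz'}\Big)\prod_{z\in I}\tau_z .$$

The sum runs over disjoint $I,I'$ whose union is admissible of size $k$. This operator is $\rho_1\cdots\rho_k$ times van Diejen's. His theorem states that the $D_k$ commute, are triangular on orbit sums in the dominance order, and satisfy

$$D_kK_\mu=\rho_1\cdots\rho_k\,E_k\,K_\mu,\qquad E_k=\sum_{j=0}^k(-1)^{k-j}e_j(\bar\eta_1,\dots,\bar\eta_n)\,h_{k-j}(\bar\rho_k,\dots,\bar\rho_n).$$

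Here $e_j$ and $h_j$ are the elementary and complete symmetric polynomials.

We group the terms of $D_k$ according to the union $Z=I\cup I'$. From the definition of $c_U$,

$$c(I)\,c_{X_n\setminus I^\pm}(I')=c(Z)\prod_{z\in I,\ z'\in I'}v(z/z').$$

Consequently

$$D_k=\sum_{Z=\{z_1,\dots,z_k\}}c(Z)\prod_{i=1}^k\omega(z_i)\sum_{I\subseteq\{1,\dots,k\}}\gamma_I(z)\prod_{i\in I}\tau_{z_i}. \tag{8}$$

By (3), the function $\prod_{i\in I}\tau_{z_i}(\pi_nf)$ is the specialization of $\prod_{i\in I}\Phi(z_i)^*f$. So the inner sum of (8), applied to $\pi_nf$, is the value at $Z$ of $\Gamma_k^*f$. This is a symmetric Laurent polynomial by Lemma 2(a). Lemma 1 therefore gives

$$\pi_nA^k=D_k\,\pi_n\qquad(n\ge k). \tag{9}$$

It remains to sum the eigenvalues. The divided difference of $y^m$ at the nodes $\bar\rho_k,\dots,\bar\rho_n$ is $h_{m-n+k}(\bar\rho_k,\dots,\bar\rho_n)$. Newton's interpolation formula thus gives

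$$\prod_{j=1}^n\frac{\bar s-\bar\eta_j}{\bar s-\bar\rho_j}=\sum_{k=0}^n\frac{(-1)^kE_k}{\prod_{j\le k}(\bar s-\bar\rho_j)} .$$

Take $s=\rho_1u$ and $T=t^n$. We have

$$\bar s-\bar y=s^{-1}(1-sy)(1-s/y),\qquad \rho_1^2=\kappa,\qquad \rho_1^k=t^{\binom k2}\rho_1\cdots\rho_k .$$

The identity becomes

$$\mathcal E_\mu(u)=\sum_{k=0}^n\frac{(-u)^kt^{\binom k2}}{(u;t)_k(\kappa u;t^{-1})_k}\,\rho_1\cdots\rho_kE_k .$$

The coefficient of $u^m$ in $A(u)$ involves only $k\le m$. By (9), the coefficient of $u^m$ in $(A(u)-\mathcal E_\mu(u))\widetilde K_\mu$ is killed by $\pi_n$ for all large $n$. Hence it is zero. ∎

## 5. Proof of Theorem 2

Fix a large $n$, and put $T=t^n$. For $\phi\in V$ and $y\in X_n$, let $\phi_y$ be obtained by applying $\pi_n$ to the coefficients of $\phi$ and setting $z=y$.

### Step 1. Matrix form

For every $z\in X_n$,

$$(\mathsf N\phi)_z=-\beta\phi_z+\frac{b(z)}{1-qz^2}(\tau_z\phi_{1/z}-\phi_z), \tag{10}$$

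$$(\mathsf M\phi)_z=\chi\phi_z+\sum_{y\in X_n}a(y)c(y)\frac{(1-t)zy}{1-tzy}(\phi_y-\phi_z). \tag{11}$$

Formula (10) follows from (3).

For (11), evaluate $\oint_y$ in the definition of $\mathsf M$ as in (6). There is one extra pole, at $y=1/(tz)$, where $H_{X_n}$ vanishes. It contributes

$$-\frac Tt\,\frac{a(1/(tz))}{1-1/(tz^2)}\big(\phi(1/(tz))-\phi(z)\big),$$

which cancels the second term of $\mathsf M$.

### Step 2. Hecke operators

For the rest of this section, $z=1/x_1$. Let $s_i$ swap $x_i$ and $x_{i+1}$ for $0<i<n$. Let $s_n$ invert $x_n$, and let $s_0$ send $x_1$ to $q/x_1$. Put $W=\langle s_1,\dots,s_n\rangle$ and $W'=\langle s_2,\dots,s_n\rangle$.

Noumi's operators are $R_i=\chi_i+r_i(s_i-1)$, where

$$(\chi_0,r_0)=\Big(-\beta,\frac{b(z)}{1-qz^2}\Big),\qquad(\chi_n,r_n)=\Big(-t_0t_1,\frac{a(x_n)}{1-x_n^2}\Big),$$

and $(\chi_i,r_i)=(t,v(x_i/x_{i+1}))$ for $0<i<n$. We use the following facts from [S, §2], where the generators are rescaled.

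- The $R_i$ satisfy the braid relations of affine type $C$, and $(R_i-\chi_i)(R_i+1)=0$.
- The operators $Y_i=\rho_i^{-1}(R_i\cdots R_{n-1})(R_n\cdots R_0)(R_1^{-1}\cdots R_{i-1}^{-1})$ commute.
- If $g$ is a $W$-invariant Laurent polynomial, then $g(Y)K_\mu=g(\eta)K_\mu$.

Let $\Theta=R_1\cdots R_n\cdots R_1$, so that $\Theta R_0=\rho_1Y_1$. Let $\Sigma=1+R_1+R_2R_1+\dots+\Theta$ be the sum of the $2n$ final segments of this word.

A function is $s_i$-invariant exactly when $R_i$ acts on it by $\chi_i$. The Jucys–Murphy element $\Theta$ commutes with $R_2,\dots,R_n$, so it preserves $W'$-invariants.

The final segments are the minimal representatives of $W/W'$. So on $W'$-invariants, $\Sigma$ is a constant multiple of the symmetrizer $\sum_{\mathsf w\in W}R_{\mathsf w}$. In particular, on $W'$-invariants $\Sigma$ has $W$-invariant image, and $\Sigma\Theta=\chi\Sigma$.

We claim that

$$R_0\phi_z=(\mathsf N\phi)_z,\qquad\Theta\phi_z=(\mathsf M\phi)_z,\qquad\Sigma\phi_z=\sum_{y\in X_n}a(y)c(y)\phi_y . \tag{12}$$

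The first identity is (10). The other two are a finite-variable computation of the kind in [Ch, §4], which we include for completeness.

Write $R_i=r_is_i+(\chi_i-r_i)$ and expand. This gives

$$\Theta\phi_z=\sum_y\theta_y\phi_y,\qquad \Sigma\phi_z=\sum_y\varsigma_y\phi_y,$$

with rational coefficients independent of $\phi$. The coefficients are unique, by the Vandermonde determinant. The invariance properties above then imply that $\mathsf w\theta_y=\theta_{\mathsf wy}$ for $\mathsf w\in W'$, and $\mathsf w\varsigma_y=\varsigma_{\mathsf wy}$ for $\mathsf w\in W$.

The only subword of $s_1\cdots s_n\cdots s_1$ that sends $z$ to $x_1$ is the whole word. Hence

$$\theta_{x_1}=\varsigma_{x_1}=\frac{a(x_1)}{1-x_1^2}\prod_{j\ge2}v(x_1/x_j)\,v(x_1x_j)=a(x_1)c(x_1).$$

The only subword that sends $z$ to $x_2$ omits just the leftmost letter. Hence

$$\theta_{x_2}=\frac{t-v(x_1/x_2)}{v(x_2/x_1)}\,a(x_2)c(x_2)=\frac{(1-t)zx_2}{1-tzx_2}\,a(x_2)c(x_2).$$

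Equivariance now determines every $\varsigma_y$, and every $\theta_y$ with $y\ne z$. The remaining coefficient is fixed by $\Theta1=\chi$. Comparing with (11) proves (12).

By Lemma 1, (12) and $\Sigma\Theta=\chi\Sigma$,

$$\pi_nJ(u)\widetilde K_\mu=\frac{1-t}{\chi}\,\Sigma\,\frac{sY_1}{1-sY_1}K_\mu,\qquad s=\rho_1u. \tag{13}$$

### Step 3. Duality

Let a hat denote the substitution $(t_0,t_1)\mapsto(\alpha,t_0t_1/\alpha)$. It does not change $\chi_1,\dots,\chi_n$.

For $1\le i,j\le n$, the two families $(\hat R_i,x_j)$ and $(R_i,Y_j^{-1})$ satisfy the same Bernstein–Lusztig relations [S, §§3–4]. Writing either family as $(\mathsf r_i,\mathsf x_j)$, these are

$$\mathsf r_i\mathsf x_i\mathsf r_i=t\,\mathsf x_{i+1}\quad(i<n),\qquad(\mathsf r_n\mathsf x_n+\alpha)(\mathsf r_n\mathsf x_n+t_0t_1/\alpha)=0,$$

together with $\mathsf r_i\mathsf x_j=\mathsf x_j\mathsf r_i$ whenever $s_i$ fixes $x_j$. For the second family, the relation at $i=n$ holds because $R_nY_n^{-1}$ is conjugate to $\alpha R_0^{-1}$.

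These relations and the quadratic relations determine how $\mathsf r_i$ moves to the right past any Laurent monomial. Also $\hat R_i1=\chi_i$ and $R_iK_\mu=\chi_iK_\mu$. So the map $g\mapsto g(Y^{-1})K_\mu$ intertwines $\hat R_i$ with $R_i$.

Apply this map to the third identity of (12), with hats, for $\phi=z^m$. The right side of that identity is a $W$-invariant Laurent polynomial, so

$$\Sigma\,Y_1^mK_\mu=\Big[\sum_{y\in X_n}\hat a(y)c(y)y^m\Big]_{x=\eta}K_\mu .$$

Thus (13) equals $j_\mu K_\mu$, where

$$j_\mu=\frac{1-t}\chi\Big[\sum_{y\in X_n}\hat a(y)c(y)\frac{sy}{1-sy}\Big]_{x=\eta}.$$

### Step 4. The eigenvalue

Let $H_\eta(y)=\prod_iv(y\eta_i)\,v(y/\eta_i)$. Apply the residue theorem to

$$\frac{H_\eta(y)-T}{1-ty^2}\,\hat a(y)\,\frac{sy}{1-sy}\,\frac{dy}y .$$

This form is regular at $0$, and its residue at $\infty$ does not depend on $\mu$. As in (6), its residues at the points $\eta_i^{\pm1}$ add up to $-\chi j_\mu$. Its only other pole is $y=1/s$. Hence

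$$j_\mu=\text{const}-\frac{\hat a(1/s)}{\chi\,(1-t/s^2)}\,H_\eta(1/s),$$

where the constant does not depend on $\mu$. Direct substitution gives

$$\frac{\hat a(1/s)}{1-t/s^2}=\frac{t_0t_1(1-Tu/t)(1-\beta Tu/t)}{\kappa u^2-t},$$

$$H_\eta(1/s)=T^2\,\frac{(1-u/t)(1-\kappa u/T)}{(1-Tu/t)(1-\kappa u)}\,\frac{\mathcal E_\mu(u/t)}{\mathcal E_\mu(u)} .$$

Therefore $j_\mu=j_\varnothing+C(u)\big(1-\mathcal E_\mu(u/t)/\mathcal E_\mu(u)\big)$.

Finally, $\mathsf N1=-\beta$, $L1=\kappa$, and $(1-t)\langle a\rangle_1=(1-T)(1-t_0t_1T/t)$. So $j_\varnothing=J_0(u)$.

This holds for all large $n$. Together with Theorem 1, it proves the claimed identity on each basis element $\widetilde K_\mu$. ∎

## 6. Proof of Theorem 3

The identities (9)–(11), and each coefficient of the identity in Theorem 2, are polynomial in $t_0,\dots,t_3$. So these parameters may be specialized. Fix a large $n$, set

$$t_0=t^{1-n}/\varepsilon,\qquad t_1=t_2=t_3=0,\qquad x_j\mapsto x_j/\varepsilon,$$

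and let $\varepsilon\to0$. Now $\beta=\chi=\kappa=0$ and $\omega=a$.

Call the elements $y=\varepsilon/x_j$ of $X_n$ *small* and the elements $y=x_j/\varepsilon$ *large*. All factors $v$ and $\omega(y)/(1-y^2)$ have finite limits. The factor $1/(1-qy^2)$ tends to $1$ for small $y$ and to $0$ for large $y$. The limits of $a(y)c(y)$ for small and large $y$ are, respectively,

$$c_j=\Big(1-\frac{t^{1-n}}{x_j}\Big)\prod_{l\ne j}v(x_l/x_j),\qquad c_j'=\frac1{x_j}\prod_{l\ne j}v(x_j/x_l).$$

If $f$ is homogeneous of degree $d$, then $\varepsilon^d\pi_nf\to f(x_1,\dots,x_n)$.

### The limit operators

By (8), $D_k$ has a limit $D_k^\circ$. In particular $D_1^\circ=\sum_jc_j(\tau_j-1)$, where $\tau_j$ sends $x_j$ to $x_j/q$. The $D_k^\circ$ commute and are triangular on monomial symmetric polynomials. Their diagonal entries are the eigenvalues of Theorem 1 at $\kappa=0$, which are those of $B^k$.

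At the node indexed by $\nu$, the coefficient $c_j$ vanishes unless decreasing $\nu_j$ by one leaves a partition. Also, the top-degree part of $D_1^\circ$ is, up to constants, Macdonald's operator with inverted parameters.

Let $d_\mu$ be the diagonal entry of $D_1^\circ$ at $\mu$. It follows that $(D_1^\circ-d_\mu)\pi_n^\circ\mathcal I_\mu$ has degree less than $|\mu|$ and vanishes at all nodes with $|\nu|<|\mu|$. By uniqueness of interpolation at these nodes [K], it is zero.

The $d_\mu$ are distinct, so the $\pi_n^\circ\mathcal I_\mu$ are joint eigenvectors of all the $D_k^\circ$. Hence, for each $f$ and all large $n$,

$$D_k^\circ\,\pi_n^\circ f=\pi_n^\circ B^kf. \tag{14}$$

### Part (a)

By Lemma 1, $\pi_nF_\lambda=O(\varepsilon^{-\|\lambda\|})$. If $\lambda_k\ge1$, only sets $Z$ of small elements contribute at leading order, and

$$\varepsilon^{|\lambda|}\pi_nF_\lambda\ \longrightarrow\sum_{\substack{S\subseteq\{1,\dots,n\}\\|S|=k}}P_\lambda(x_S)\prod_{j\in S}\Big(1-\frac{t^{1-n}}{x_j}\Big)\prod_{j\in S,\ l\notin S}v(x_l/x_j). \tag{15}$$

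The right side is Cuenca's defining symmetrization formula for $\pi_n^\circ F^{\rm HL}_\lambda$, with its terms grouped by $S$.

Let $f$ be homogeneous of degree $d$. By Lemma 2(b), the term $\varepsilon^d\pi_n(F_\lambda G_\lambda^*f)$ tends to $0$ if $\lambda_k\le0$. By Lemma 2(c), it otherwise tends to $(\pi_n^\circ F_\lambda^{\rm HL})\cdot(Q_\lambda^*f)(x_1,\dots,x_n)$. So (9) gives

$$D_k^\circ f(x_1,\dots,x_n)=\sum_{\ell(\lambda)=k}q^{-|\lambda|}(\pi_n^\circ F_\lambda^{\rm HL})\,(Q_\lambda^*f)(x_1,\dots,x_n).$$

By linearity this holds for all $f$. The operators $Q_\lambda^*$ commute with translations of the $p_m$, so we may replace evaluation at $x_1,\dots,x_n$ by $\pi_n^\circ$. Together with (14), this gives (1).

### Part (b)

We have

$$\pi_n^\circ H(1/w)=\Big(1-\frac{t^{1-n}}w\Big)\prod_{l=1}^nv(x_l/w). \tag{16}$$

If $j-1$ of the factors $v$ are removed, the result is $-t^{2-j}/w+O(1)$ at $w=0$. Adding $t^{2-j}/w$ removes this pole. Since $g$ is divisible by $w_j$, there is then no residue at $w_j=0$.

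The residue argument of Lemma 1 now shows that $\pi_n^\circ\langle P_\lambda\rangle_k^\circ$ equals the right side of (15). Thus $F_\lambda^{\rm HL}=\langle P_\lambda\rangle_k^\circ$.

Next, in (4) substitute $w\mapsto w/\varepsilon$ and $p_m\mapsto\varepsilon^mp_m$, and let $\varepsilon\to0$. By Lemma 2,

$$\sum_I(-1)^{k-|I|}t^{\binom{k-|I|}2}\prod_{i\in I,\,j\notin I}v(w_j/w_i)\prod_{i\in I}H(w_i)=\sum_{\ell(\lambda)=k}P_\lambda(w)Q_\lambda .$$

Replace $w$ by $w/q$, take adjoints, and apply $\langle\cdot\rangle_k^\circ$. The left side becomes the expression in (b), and the right side becomes (1).

### Part (c)

Write $\mathsf N(1-uL)^{-1}=(1-u\mathsf N\mathsf M)^{-1}\mathsf N$. All coefficients in (10) and (11) have finite limits. In the limit, $\mathsf N$ produces vectors whose large components vanish. Applied to a symmetric polynomial $f$, it produces the small components $(\tau_i-1)f$.

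Consider a vector with zero large components and small components $\phi_1,\dots,\phi_n$. By (10) and (11), the limit of $\mathsf N\mathsf M$ acts on it by

$$\phi_i\ \longmapsto\ \tau_i\Big(\sum_jc_j\frac{(1-t)x_i}{x_j-tx_i}\phi_j\Big)+\phi_i\sum_jc_j'\frac{(1-t)x_j}{x_i-tx_j}. \tag{17}$$

The second sum equals $1/x_i$. To see this, add up the residues of

$$\frac{\prod_lv(y/x_l)}{x_i-ty}\,\frac{dy}y,$$

whose only poles are $0$ and the $x_j$.

For the first sum, suppose $\phi_j=\phi(x_j)$, where $\phi\in w\Lambda[w]$ has its coefficients specialized by $\pi_n^\circ$. By (16), the form

$$\frac{x_i\,\pi_n^\circ H(1/y)\,\phi(y)}{y-tx_i}\,\frac{dy}y$$

has no pole at $y=tx_i$. Its residue at $0$ is $\phi'(0)$, and its residues at the $x_j$ are the terms of the first sum. So that sum equals the constant term at infinity minus $\phi'(0)$.

Since $\sigma^\circ$ specializes to $\tau_i$ at $w=x_i$, the map (17) is the specialization of $L^\circ$.

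Finally, the functional $\pi_n\langle a\,\cdot\,\rangle_1$ tends to $\sum_jc_j\phi_j=\pi_n^\circ\langle\phi\rangle_1^\circ$. For our parameters $J_0=0$ and $C(u)=t-u$. By (14), Theorem 2 therefore becomes the image of (c) under $\pi_n^\circ$. This holds for each power of $u$ and all large $n$, so (c) follows. ∎
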